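# A short proof of the second order Bismut formula for Neumann semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Thalmaier and Wang gave a Bismut formula for $LP_Tf$, where $P_t$ is the Neumann semigroup of $\frac12L=\frac12(\Delta+Z)$ on a complete manifold with boundary. We derive it from Itô's formula for $|\xi|^2$ and $\langle\nabla P_{T-t}f,\xi\rangle$, where $\xi$ solves one linear equation. The hypotheses are unchanged. One sign and one constant in the printed statement are wrong, and we prove the corrected statement. We also show that the companion Hessian formula fails on an interval, and we repair it by the same method.

## 1. The theorem

We use the setting of [CTW, §1]. All references to that paper are to its arXiv version.

Let $M$ be a complete connected Riemannian manifold of dimension $d$, with possibly empty boundary and inward unit normal $N$. Let $L=\Delta+Z$ with $Z$ smooth. Assume that the reflecting diffusion
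$$\mathrm dX_t=/\!/_t\circ \mathrm dB_t+\tfrac12Z\,\mathrm dt+\tfrac12N\,\mathrm dl_t,\qquad X_0=x,$$
does not explode, and put $P_tf(x)=\mathbb E f(X_t)$. Tensors at $X_t$ are always pulled back to $T_xM$ by the parallel transport $/\!/_t$.

Put $\mathcal Ra=\mathrm{Ric}^\sharp a-\nabla_aZ$. On $\partial M$, put $\mathrm{II}\,a=-\nabla_aN$ for tangential $a$, and $\mathrm{II}\,N=0$. Let $K$ and $\sigma$ be continuous functions such that, as quadratic forms, $\mathcal R\ge K$ on $TM$ and $\mathrm{II}\ge\sigma$ on $T\partial M$.

Fix $T>0$ and a progressively measurable real process $h$. Define
$$A_t=\int_0^tK^-(X_s)\,\mathrm ds+\int_0^t\sigma^-(X_s)\,\mathrm dl_s,\qquad k_t=1+\int_0^th_s\,\mathrm ds,\qquad C(h)=\mathbb E\int_0^Th^2e^{A}\,\mathrm dt .$$
For $n\ge1$, let $\xi=\xi^{(n)}$ solve
$$\mathrm d\xi=h\,\mathrm dB-\mathcal D_n\xi,\quad \xi_0=0,\qquad\text{where}\quad \mathcal D_n\xi=\tfrac12\mathcal R\xi\,\mathrm dt+\tfrac12\big(\mathrm{II}\,\xi+n\langle N,\xi\rangle N\big)\mathrm dl. \tag{1}$$
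Set $M^{(n)}_t=\int_0^th\langle\xi,\mathrm dB\rangle$.

By variation of constants, $\xi_t=Q^{(n)}_t\int_0^th\,(Q^{(n)})^{-1}\mathrm dB$, where $Q^{(n)}$ is Hsu's penalized multiplicative functional [H]. So $M^{(n)}$ is exactly the martingale $M^{(h,n)}$ of [CTW]. Their weight $M_T^h$ is a weak subsequential limit of $M_T^{(n)}$.

**Theorem 1** ([CTW, Theorem 2.2], corrected). *Suppose that*
$$\int_0^Th\,\mathrm dt=-1,\qquad \mathbb E\int_0^Th^2\big(e^{A}+|Z|^2\big)\,\mathrm dt<\infty. \tag{2}$$
*Then $(M_T^{(n)})_n$ is uniformly integrable, so it has weak subsequential limits in $L^1$. For every such limit $M_T^h$ and every bounded Borel function $f$,*
$$LP_Tf(x)=2\,\mathbb E\Big[f(X_T)\Big(M_T^h-\int_0^Tkh\,\langle Z,\mathrm dB\rangle\Big)\Big]. \tag{3}$$
*Moreover,*
$$|LP_Tf(x)|\le2\sqrt2\,\|f\|_\infty\Big\{\mathbb E\Big[\Big(\int_0^T|khZ|^2\mathrm dt\Big)^{1/2}\Big]+\big(3+\sqrt{9+d}\big)\Big(C(h)\,\mathbb E\int_0^Th^2\mathrm dt\Big)^{1/2}\Big\}. \tag{4}$$

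The printed theorem differs in two ways.

- It has a plus sign in (3). That version fails on $\mathbb R$.
- It has $6$ and $3+\sqrt{10}$ in place of $2\sqrt2$ and $3+\sqrt{9+d}$. That estimate follows from (4) when $d\le92$, and it is false for large $d$.

Both counterexamples are in Section 4.

### Previous results

Without boundary, Elworthy and Li [EL] proved a formula for $\Delta P_T$ on compact manifolds, and Thompson [T] proved localized formulae with drift and potential. With boundary, first order formulae are in [H], [W] and, with a potential, [CL]. The only earlier proof of Theorem 1 that I know is that of [CTW, Lemma 2.1 and Theorem 2.2].

### What is new

The proof in [CTW] handles the boundary term by splitting $\xi$ into $Q^{(n)}$ and an integral of its inverse, which becomes singular as $n\to\infty$. We never split $\xi$. Itô's formula for $|\xi|^2$ contains the term $-n\langle N,\xi\rangle^2\mathrm dl$, which [CTW] discards. Keeping it shows at once that the boundary term is $O(n^{-1/2})$.

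The resulting proof needs none of the following ingredients of the original:

- estimates for $Q^{(n)}$, for its normal part, or for its inverse;
- exponential moments of the local time;
- the higher moment estimates, and the extra assumption $\mathbb E(\int h^2)^\alpha<\infty$ for some $\alpha>1$, used to construct $M_T^h$;
- the time-averaged signed measures used to reach Borel $f$.

It also closes two gaps. First, the bound for the boundary term in [CTW] contains a factor that is only shown to be finite for each $n$. Second, the term at the exit time from a large ball is dropped there without an estimate. Lemma 2 supplies that estimate. It is not needed when $M$ is compact.

The local martingale in Step 2 is, after correcting signs, that of [CTW], which develops [T]. The maximal estimate in Step 1 also follows their argument. We prove both below and use no result of [CTW].

## 2. Standard tools

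We write $\simeq$ for equality modulo the differential of a local martingale, and $M^\circ=M\setminus\partial M$. We use two classical facts about linear parabolic equations (see [LSU, Ch. IV]).

**(R1)** Let $0\le V\in C_c^\infty(M)$ and $\pi_t=\exp(-\int_0^tV(X_s)\mathrm ds)$. For bounded Borel $f$, the function $w(t,y)=\mathbb E^y[\pi_{T-t}f(X_{T-t})]$ is smooth on $[0,T)\times M$ and satisfies
$$\partial_tw+\tfrac12Lw=Vw,\qquad Nw|_{\partial M}=0.$$
It is smooth on $[0,T]\times M$ if $f\in C_c^\infty(M^\circ)$. Also, $\mathbb P^y(X_t\in\partial M)=0$ for $t>0$.

**(R2)** Let $O\subset M$ be open. Consider a uniformly bounded family of smooth solutions of $\partial_tw+\frac12Lw=0$ on $[0,T)\times O$, with $Nw=0$ on $O\cap\partial M$. Their derivatives of each order are uniformly bounded on compact subsets. The same holds on $[0,T]\times O$ if the solutions are smooth there and share their terminal value. In both cases, pointwise convergence implies locally uniform convergence of derivatives.

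For a continuous local martingale $m$ with $m_0=0$,
$$\mathbb E\sup_{t\le T}|m_t|\le3\,\mathbb E\sqrt{[m]_T},\qquad \mathbb E|m_T|\le\sqrt2\,\mathbb E\sqrt{[m]_T}. \tag{5}$$
The first is Lenglart's inequality [RY, Ch. IV, §4]. For the second, put $s=(\delta+[m])^{1/2}$. The drift of $m^2/s$ is at most $2\,\mathrm ds$, so $\mathbb E(m_T^2/s_T)\le2\mathbb Es_T$. Apply Cauchy–Schwarz and let $\delta\to0$.

Finally, let $w$ be as in (R1). The Weitzenböck formula reads
$$(\operatorname{tr}\nabla^2+\nabla_Z)\nabla w=\nabla Lw+\mathcal R^*\nabla w.$$
Differentiating $Nw=0$ along $\partial M$ gives
$$\nabla^2w(N,a)=\langle\mathrm{II}\,\nabla w,a\rangle\qquad(a\in T\partial M). \tag{6}$$
Hence Itô's formula along $(t,X_t)$ gives $\mathrm d(\pi w)=\pi\langle\nabla w,\mathrm dB\rangle$ and
$$\pi^{-1}\mathrm d(\pi\nabla w)=\nabla^2w\,\mathrm dB+\big(\tfrac12\mathcal R^*\nabla w+w\nabla V\big)\mathrm dt+\tfrac12\big(\mathrm{II}\,\nabla w+\nabla^2w(N,N)N\big)\mathrm dl. \tag{7}$$
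Outside Lemma 2 we only use $V=0$.

## 3. Proof of Theorem 1

### Step 1. Itô's formula for $|\xi|^2$

Put $\Xi=\sup_{t\le T}e^{-A_t/2}|\xi_t|$ and $b^2=\mathbb E\int_0^Th^2\mathrm dt$. By (1) and the curvature bounds,
$$e^{-A_t}|\xi_t|^2+n\int_0^te^{-A}\langle N,\xi\rangle^2\mathrm dl\le2\int_0^te^{-A}h\langle\xi,\mathrm dB\rangle+d\int_0^th^2\mathrm ds. \tag{8}$$
Stop when $|\xi|$ reaches a given level. Taking suprema and using (5) gives $\|\Xi\|_2^2\le6b\|\Xi\|_2+db^2$. Taking expectations in (8) bounds the local time integral. Letting the level tend to infinity, we obtain
$$\|\Xi\|_2\le\big(3+\sqrt{9+d}\big)b,\qquad \mathbb E\int_0^Te^{-A}\langle N,\xi\rangle^2\mathrm dl\le\frac{db^2}{n}. \tag{9}$$

Since $k_t=-\int_t^Th\,\mathrm ds$ and $A$ is nondecreasing,
$$k_t^2e^{A_t}\le T\int_t^Th^2e^A\mathrm ds,\qquad\text{so}\qquad\kappa:=\sup_{t\le T}|k_t|e^{A_t/2}\in L^2. \tag{10}$$

Let $\rho=\operatorname{dist}(x,\cdot)$. For integers $j\ge0$, set
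$$\tau_j=T\wedge\inf\Big\{t:\rho(X_t)+l_t+\int_0^th^2e^A\mathrm ds\ge j\Big\},\qquad\varepsilon_j^2=\mathbb E\int_{\tau_j}^Th^2(e^A+|Z|^2)\,\mathrm dt.$$
Then $\tau_0=0$. By (2) and non-explosion, $\varepsilon_j\to0$.

The Itô isometry and (5) give
$$\mathbb E|M^{(n)}_{\tau_j}|^2\le j\|\Xi\|_2^2,\qquad \mathbb E|M^{(n)}_T-M^{(n)}_{\tau_j}|\le3\|\Xi\|_2\,\varepsilon_j.$$
By (9), both bounds are uniform in $n$, so $(M_T^{(n)})_n$ is uniformly integrable.

Similarly, $\Theta_t=\int_0^th\langle\xi-kZ,\mathrm dB\rangle$ satisfies
$$\mathbb E\sup_{\tau_j\le t\le T}|\Theta_t-\Theta_{\tau_j}|\le3\big(\|\Xi\|_2+\|\kappa\|_2\big)\varepsilon_j. \tag{11}$$

### Step 2. Itô's formula for $\langle\nabla u,\xi\rangle$

Let $f\in C_c^\infty(M^\circ)$ and $u(t,\cdot)=P_{T-t}f$. Write $U,G,H,Y$ for $u,\nabla u,\nabla^2u,Lu$ evaluated at $(t,X_t)$. Dynkin's formula gives $Lu=P_{T-t}Lf$, so $U$ and $Y$ are bounded martingales.

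Combine (1) and (7). The curvature terms cancel. The term containing $n$ vanishes because $\langle G,N\rangle=0$ on $\partial M$. What remains is
$$\mathrm d\langle G,\xi\rangle\simeq h\,\Delta u\,\mathrm dt+\tfrac12H(N,N)\langle N,\xi\rangle\,\mathrm dl. \tag{12}$$
We also have
$$\mathrm d(k^2Y)\simeq2kh\big(\Delta u+\langle G,Z\rangle\big)\mathrm dt,\qquad \mathrm d(U\Theta)\simeq h\langle G,\xi-kZ\rangle\,\mathrm dt.$$
Therefore
$$k_t^2Y_t-2k_t\langle G_t,\xi_t\rangle+2U_t\Theta_t+\int_0^tk\,H(N,N)\langle N,\xi\rangle\,\mathrm dl \tag{13}$$
is a local martingale starting at $LP_Tf(x)$.

### Step 3. Taking expectations

Fix $j$ and write $\tau=\tau_j$. On $[0,\tau]$, the processes $G$ and $H$ are bounded. By Cauchy–Schwarz, (9) and $l_\tau\le j$,
$$\mathbb E\int_0^\tau|k\langle N,\xi\rangle|\,\mathrm dl\le\|\kappa\|_2\,b\sqrt{jd/n}. \tag{14}$$
Also $k^2\le\kappa^2$ and $|k\xi|\le\kappa\Xi$, and $\sup|\Theta|$ is integrable by (11) with $j=0$. So (13) is dominated on $[0,\tau]$ by an integrable variable.

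Take expectations at $\tau$ and use $\mathbb E[U_\tau\Theta_\tau]=\mathbb E[f(X_T)\Theta_\tau]$. This gives
$$\begin{aligned}LP_Tf(x)-2\mathbb E[f(X_T)\Theta_T]={}&\mathbb E[k_\tau^2Y_\tau]-2\mathbb E[f(X_T)(\Theta_T-\Theta_\tau)]\\&-2\mathbb E[k_\tau\langle G_\tau,\xi_\tau\rangle]+\mathbb E\int_0^\tau kH(N,N)\langle N,\xi\rangle\,\mathrm dl.\end{aligned}$$
We bound the four terms on the right.

- The first two are $O(\varepsilon_j)$ uniformly in $n$, by (10) and (11).
- The third is at most $2\|\Xi\|_2\,\|k_\tau e^{A_\tau/2}G_\tau\|_2$ in absolute value. This is also $O(\varepsilon_j)$ uniformly in $n$. If $\nabla u$ is bounded, use (10). In general, use Lemma 2 below.
- The fourth tends to $0$ as $n\to\infty$ for fixed $j$, by (14).

Letting $n\to\infty$ and then $j\to\infty$ proves (3) for $f\in C_c^\infty(M^\circ)$.

Both sides of (3) are linear in $f$ and continuous under bounded pointwise convergence, the left side by (R2). Both vanish when $f$ is supported on $\partial M$. The monotone class theorem therefore gives (3) for all bounded Borel $f$.

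Finally,
$$\sqrt{[\Theta]_T}\le\Big(\int_0^T|khZ|^2\mathrm dt\Big)^{1/2}+\Xi\Big(\int_0^Th^2e^A\mathrm dt\Big)^{1/2},$$
so (4) follows from (3), (5) and (9). ∎

### The exit term when $\nabla u$ is unbounded

**Lemma 2.** *Let $f\in C_c^\infty(M^\circ)$ and $\tau=\tau_j$. Then $\|k_\tau e^{A_\tau/2}G_\tau\|_2\le\|f\|_\infty\,\varepsilon_j$.*

The idea is to kill the diffusion at a high, distant potential barrier and to average over the barrier's position. This is a Feynman–Kac version of the cut-offs by $\sup_t\rho(X_t)$ used in analysis on path space, for example in [CW].

*Proof.* Assume $\|f\|_\infty\le1$, and write $\mathbb E_\tau=\mathbb E[\,\cdot\mid\mathcal F_\tau]$. Take $R\ge j+1$ with $\operatorname{supp}f\subset\{\rho<R\}$.

By completeness, closed balls are compact. Smoothing $2(1-|\rho/R-3|)^+$ therefore gives a function $\theta\in C_c^\infty(\{R<\rho<5R\})$ with
$$\theta\ge1\ \text{ on }\{\rho=3R\},\qquad|\nabla\theta|\le3/R.$$
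Fix a smooth nondecreasing $\Phi$ that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. For $\lambda>0$ and $r\in(0,1)$, let $V=\lambda\Phi(\theta-r)$, and define $\pi$ and $w$ as in (R1). Since $|\nabla V|\le-\frac3R\partial_rV$,
$$\pi_T\int_0^T|\nabla V|\,\mathrm dt\le\frac3R\,\partial_r\pi_T,\qquad\text{and}\qquad\int_0^1\partial_r\pi_T\,\mathrm dr\le1. \tag{15}$$

Let $g=ke^{A/2}\pi\nabla w$. By (7),
$$\mathrm dg\simeq\tfrac12\big[g\,\mathrm dA+\mathcal R^*g\,\mathrm dt+(\mathrm{II}\,g+\eta N)\,\mathrm dl\big]+e^{A/2}\pi\,(h\nabla w+kw\nabla V)\,\mathrm dt$$
for a scalar process $\eta$. The square bracket has nonnegative inner product with $g$, by the curvature bounds and $Nw=0$.

Let $\tau'=T\wedge\inf\{t:\rho(X_t)=6R\}$. On $[0,\tau']$, $|g|$ is bounded by a multiple of $\kappa$. Apply Itô's formula to the convex function $(\delta+|g|^2)^{1/2}$ and let $\delta\to0$. We get
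$$|g_\tau|\le\mathbb E_\tau\Big[|g_{\tau'}|+\int_\tau^T|h|e^{A/2}\pi|\nabla w|\,\mathrm dt+\int_\tau^T|k|e^{A/2}\pi|w||\nabla V|\,\mathrm dt\Big].$$
We bound these three terms in turn.

- On $\{\rho>5R\}$ we have $V=f=0$ and $|w|\le1$. So (R2) and $k_T=0$ give $|g_{\tau'}|\le c_R\,\kappa\,\pi_{\tau'}1_{\{\tau'<T\}}$, with $c_R$ independent of $\lambda$ and $r$.
- The martingale $\pi w$ is bounded by $1$, so $\mathbb E_\tau\int_\tau^T\pi^2|\nabla w|^2\mathrm dt\le1$. The second term therefore contributes at most $J:=(\mathbb E_\tau\int_\tau^Th^2e^A\mathrm dt)^{1/2}$.
- The same martingale satisfies $\pi_t|w(t,X_t)|\le\mathbb E[\pi_T\mid\mathcal F_t]$. By (15), the third term contributes at most $\frac3R\mathbb E_\tau[\kappa\,\partial_r\pi_T]$.

Next we compare $w$ with $u$. On $\{\rho<j+1\}$ they solve the same equation with the same terminal value. By non-explosion,
$$|w-u|(t,y)\le\mathbb P^y\Big(\sup_{s\le T}\rho(X_s)\ge R\Big)\to0\qquad(R\to\infty).$$
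Hence, by (R2),
$$\delta_R:=\sup_{\lambda,r}\ \sup_{[0,T]\times\{\rho\le j\}}|\nabla w-\nabla u|\to0.$$

Since $\pi_\tau=1$, combining these bounds and integrating over $r$ gives
$$|k_\tau|e^{A_\tau/2}|G_\tau|\le J+\kappa\delta_R+\frac3R\mathbb E_\tau\kappa+c_R\,\mathbb E_\tau\Big[\kappa\,1_{\{\tau'<T\}}\int_0^1\pi_{\tau'}\,\mathrm dr\Big].$$
On $\{\tau'<T\}$, the path crosses $\{\rho=3R\}$ before $\tau'$, so it spends positive time in $\{\theta>r\}$. Thus $\pi_{\tau'}\to0$ on this event as $\lambda\to\infty$, and the last term tends to $0$ by dominated convergence.

Now let $R\to\infty$. This leaves $|k_\tau|e^{A_\tau/2}|G_\tau|\le J$, and $\|J\|_2\le\varepsilon_j$. ∎

This completes the proof of Theorem 1.

## 4. The two corrections are necessary

**The sign.** Take $M=\mathbb R$, $Z=\partial_x$, $h=-1/T$ and $f=\arctan$. By Gaussian integration by parts, changing the sign in (3) changes its right side by
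$$4\,\mathbb E\Big[f(X_T)\int_0^Tkh\,\mathrm dB\Big]=4(P_Tf)'(x)\int_0^Tkh\,\mathrm dt=-2(P_Tf)'(x)\ne0.$$

**The dimension.** Take $M=\mathbb R^d$, $Z=0$, $K=0$, $T=1$, $h=-1$ and $f(y)=\operatorname{sign}(|y|^2-d)$. Differentiating the Gaussian kernel and using the central limit theorem gives
$$\Delta P_1f(0)=\mathbb E\big||B_1|^2-d\big|\sim2\sqrt{d/\pi}\qquad(d\to\infty).$$
The printed bound is $6(3+\sqrt{10})$ for every $d$, so it fails for large $d$. The order $\sqrt d$ in (4) is therefore optimal. The discrepancy comes from the factor $d$ in (8), which is missing in [CTW].

## 5. The Hessian formula

This section is not needed for Theorem 1. Theorem 3.1 of [CTW] aims to extend the Hessian formulae of [APT] and [CCT] to manifolds with boundary. It asserts that
$$\nabla^2P_Tf(v,v)=\mathbb E\Big[f(X_T)\Big\{\Big(\int_0^Th\langle q,\mathrm dB\rangle\Big)^2-\int_0^Th^2|q|^2\mathrm dt-\int_0^Th\langle W,\mathrm dB\rangle\Big\}\Big]. \tag{16}$$
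Here $q$ is the transport of $v$ damped by $\mathcal R$ and $\nabla N$, with no penalization. The process $W$ starts at $0$ and is driven by curvature terms and $\nabla^2N$.

**Proposition 3.** *Formula (16) is false on $M=[0,\pi]$ with $Z=0$.*

*Proof.* Take the localizing domain to be $M$. Let $x=0$, $v=1$, $h=-1/T$ and $f=\cos$. All hypotheses of [CTW, Theorem 3.1] hold, and $q=1$, $W=0$. So (16) would say
$$-e^{-T/2}=T^{-2}\,\mathbb E\big[(\cos X_T-1)(B_T^2-T)\big].$$
Let $\hat X_t=B_t-\min_{s\le t}B_s$. Then $X=\hat X$ until $\pi$ is hit, and $X_T\le2\max_{s\le T}|B_s|$. By Brownian scaling and dominated convergence, the right side tends to $-\frac12\mathbb E[\hat X_1^2(B_1^2-1)]$ as $T\to0$.

Each of $\hat X_t$, $B_t$ and $\hat X_t-B_t$ has second moment $t$, so $\mathbb E[\hat X_tB_t]=t/2$. Since $\hat X_1^2=1+2\int_0^1\hat X\,\mathrm dB$ and $B_1^2-1=2\int_0^1B\,\mathrm dB$,
$$\mathbb E[\hat X_1^2(B_1^2-1)]=4\int_0^1\frac t2\,\mathrm dt=1.$$
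The right side thus tends to $-\frac12$, while the left side tends to $-1$. ∎

The proof in [CTW] differentiates the boundary condition $Nu=0$ in all directions, whereas only tangential differentiation is allowed. Our method gives a correct replacement.

### The coefficients

Let $u$ be any smooth solution of $\partial_tu+\frac12Lu=0$ with $Nu|_{\partial M}=0$. Put $G=\nabla u$ and $H=\nabla^2u$. Below, $S$ denotes a symmetric 2-tensor, and tensors are paired by the Hilbert–Schmidt product.

On $\partial M$, let $\Pi$ be the orthogonal projection onto the tensors $N\otimes a+a\otimes N$ with $a$ tangential. Choose a smooth bundle map $\Gamma$ from vectors to symmetric 2-tensors such that
$$\Gamma a=N\otimes\mathrm{II}\,a+\mathrm{II}\,a\otimes N\quad\text{on }\partial M.$$
Put $F=H-\Gamma G$. By (6), $\Pi F=0$ on $\partial M$.

There are smooth bundle maps $\alpha,\beta,\mu,\gamma$, independent of $u$, such that
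$$\big\langle(2\partial_t+\operatorname{tr}\nabla^2+\nabla_Z)F,S\big\rangle=\langle F,\mathcal RS+S\mathcal R^*\rangle-2\langle H,\alpha S\rangle+\langle G,\beta S\rangle\quad\text{on }M, \tag{17}$$
$$\langle\nabla_NF,S-\Pi S\rangle=\langle F,\mu S\rangle+\langle G,\gamma S\rangle\quad\text{on }\partial M. \tag{18}$$
Here $\alpha S$ is an endomorphism, $\mu S$ is a symmetric 2-tensor, and $\beta S,\gamma S$ are vectors. To see that these maps exist, it suffices to check that both left sides are pointwise linear in $(H,G)$.

For (17), commuting $\nabla^2$ with $L$ by the Ricci identities leaves only terms linear in $(H,G)$. The same holds for the contribution of $\Gamma G$, by the product rule and the Weitzenböck formula.

For (18), differentiate (6) along a tangential vector $a$ and use the Ricci identity. This expresses $(\nabla_NH)(a,a)$ linearly in $(H,G)$. Next, $NLu=-2\partial_tNu=0$ gives $\operatorname{tr}\nabla_NH=-N(Zu)$, which determines $(\nabla_NH)(N,N)$ in the same way.

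Fix any such maps and a vector $v\in T_xM$. Define $S=S^{(n)}$ and $\zeta=\zeta^{(n)}$ by
$$\mathrm dS=-\tfrac12(\mathcal RS+S\mathcal R^*)\,\mathrm dt-\tfrac12(\mu+n\Pi)S\,\mathrm dl,\qquad S_0=v\otimes v,$$
$$\mathrm d\zeta=\Sigma\,\mathrm dB+\mathrm d\Lambda-\mathcal D_n\zeta,\qquad\zeta_0=-\tfrac12\Gamma^*S_0,$$
where
$$\Sigma=hS-\tfrac k2\alpha S,\qquad \mathrm d\Lambda=\big(\tfrac k4\beta S-h\Gamma^*S\big)\mathrm dt+\tfrac k4\gamma S\,\mathrm dl.$$

**Theorem 4.** *Let $D\ni x$ be open and relatively compact in $M$, and let $\tau$ be the minimum of $T$ and the exit time from $D$. Suppose that $k=0$ on $[\tau,T]$ and that $\mathbb E[e^{cl_\tau}\int_0^Th^2\mathrm dt]<\infty$ for every $c>0$. Then, for every bounded Borel $f$,*
$$\nabla^2P_Tf(v,v)=\lim_{n\to\infty}2\,\mathbb E\Big[f(X_T)\int_0^\tau h\langle\zeta^{(n)},\mathrm dB\rangle\Big]. \tag{19}$$

The integrability assumption holds for bounded $h$, as in [CTW, Theorem 3.1], because $l_\tau$ has all exponential moments [W, Lemma 3.1.2].

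*Proof.* We work on $[0,\tau]$, where all coefficient tensors are bounded. We have
$$\mathrm d|S|^2\le c|S|^2(\mathrm dt+\mathrm dl)-n|\Pi S|^2\mathrm dl,$$
so Gronwall's lemma gives
$$|S_t|^2+n\int_0^t|\Pi S|^2\mathrm dl\le|v|^4e^{c(t+l_t)}. \tag{20}$$
The hypothesis gives $C(h)<\infty$, so (10) applies. Together with (20) and $k^2\le T\int_0^Th^2\mathrm dt$, the hypothesis also gives
$$b^2:=\sup_n\Big\{|\zeta_0|^2+\mathbb E\int_0^\tau|\Sigma|^2\mathrm dt+\mathbb E\Big(\int_0^\tau|\mathrm d\Lambda|\Big)^2\Big\}<\infty.$$

Put $\Xi=\sup_{t\le\tau}e^{-A_t/2}|\zeta_t|$. Inequality (8) holds for $\zeta$ with right side
$$|\zeta_0|^2+2\int_0^te^{-A}\langle\zeta,\Sigma\,\mathrm dB\rangle+\int_0^t|\Sigma|^2\mathrm ds+2\,\Xi\int_0^t|\mathrm d\Lambda|.$$
As in Step 1, $\|\Xi\|_2^2\le8b\|\Xi\|_2+b^2$. Therefore
$$\|\Xi\|_2\le9b,\qquad\mathbb E\int_0^\tau e^{-A}\langle N,\zeta\rangle^2\mathrm dl\le19b^2/n. \tag{21}$$
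Put $\Theta_t=\int_0^th\langle\zeta,\mathrm dB\rangle$. The argument of Step 1 shows that $\Theta_\tau$ is uniformly integrable in $n$.

Let $f\in C_c^\infty(M^\circ)$, $u=P_{T-t}f$, $U=u(t,X_t)$ and $Y=\langle F,S\rangle$. Write
$$\mathrm dI=\big(\tfrac12\langle G,\beta S\rangle-\langle H,\alpha S\rangle\big)\mathrm dt+\tfrac12\langle G,\gamma S\rangle\,\mathrm dl.$$
By (17), (18) and $\Pi F=0$,
$$\mathrm dY\simeq\mathrm dI+\tfrac12\langle\nabla_NF,\Pi S\rangle\,\mathrm dl.$$
As in (12),
$$\mathrm d\langle G,\zeta\rangle\simeq hY\,\mathrm dt+\tfrac k2\,\mathrm dI+\tfrac12H(N,N)\langle N,\zeta\rangle\,\mathrm dl.$$
Hence
$$k^2Y-2k\langle G,\zeta\rangle+2U\Theta+\int_0^{\,\cdot}\Big(kH(N,N)\langle N,\zeta\rangle-\tfrac{k^2}2\langle\nabla_NF,\Pi S\rangle\Big)\mathrm dl$$
is a local martingale. Its initial value is $\langle F_0+\Gamma G_0,S_0\rangle=\nabla^2P_Tf(v,v)$.

By (5), (10), (20) and (21), this process is dominated by an integrable variable. By Cauchy–Schwarz, (20) and (21), its last integral is $O(n^{-1/2})$ in $L^1$. Since $k_\tau=0$, taking expectations proves (19) for this $f$.

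The monotone class argument of Step 3 extends the identity to bounded Borel $f$ along every subsequence on which $\Theta_\tau$ converges weakly in $L^1$. Every subsequence contains such a subsequence, so (19) holds. ∎

If $\overline D$ does not meet $\partial M$, take $\Gamma=0$ near $\overline D$. The commutation rule then allows $\alpha(q\otimes q)=\mathrm{Rm}(\cdot,q)q$, where $\mathrm{Rm}$ is the curvature tensor, and $\beta$ is the usual curvature-derivative term. In this case
$$S=q\otimes q,\qquad\zeta=q\int_0^{\,\cdot}h\langle q,\mathrm dB\rangle-\tfrac12W,$$
and (19) reduces to (16). So the printed Hessian formula is valid when localized away from the boundary. I make no claim about the explicit Hessian bounds and the applications that [CTW] deduces from (16).
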